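\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathscr{D}^s_{\mu}}
\newcommand{\A}{\mathscr{A}^s_{\mu}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[The Fredholm threshold for ideal fluids]{The Fredholm threshold for axisymmetric ideal fluids\\ with arbitrary swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly where the $L^2$ exponential map of a 3D axisymmetric ideal fluid is Fredholm, with no restriction on the swirl. Along every geodesic of class $H^s$, $s>5/2$, the derivative of the exponential map is Fredholm of index zero before a time $T_*$, computed from a planar ordinary differential equation, and is not even semi-Fredholm from $T_*$ on. The manifold may have a boundary and the Killing field may vanish, even identically, so the full volume-preserving diffeomorphism group is included. We deduce a smallness condition on the swirl with the best constant, and classify the symmetries of compact $3$-manifolds for which the exponential map is Fredholm everywhere. As an example we show that a columnar vortex stays Fredholm forever if and only if its Richardson number nowhere exceeds $1/4$.
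\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected oriented Riemannian $3$-manifold with volume form $\mu$, either compact (a smooth boundary is allowed) or equal to $\R^3$. For $s>5/2$ the volume-preserving diffeomorphisms of $M$ of Sobolev class $H^s$ form a Hilbert manifold $\D$. Kinetic energy defines on it a right-invariant weak Riemannian metric, whose value at the identity $e$ is
\begin{equation}
\langle v,w\rangle_{L^2}=\int_M\langle v,w\rangle\,d\mu .
\end{equation}
Arnold \cite{Ar} discovered that the geodesics $\gamma_t$ issuing from $e$ are the flows, $\dot\gamma_t=u(t)\circ\gamma_t$, of the solutions of the Euler equations
\begin{equation}\label{euler}
\partial_tu+\nabla_uu=-\nabla p,\qquad \diver u=0,\qquad u(0)=u_0,
\end{equation}
with $u$ tangent to $\partial M$. By the work of Ebin and Marsden \cite{EM}, the formula $\exp_e(tu_0)=\gamma_t$ defines a smooth map on an open subset of $T_e\D$.

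The singular values of this map are the conjugate points, first exhibited by Misio{\l}ek \cite{Mi}. On closed surfaces Ebin, Misio{\l}ek and Preston \cite{EMP} proved that $\exp_e$ is Fredholm of index zero, and the effect of a boundary was treated by Benn, Misio{\l}ek and Preston \cite{BMP}. In three dimensions the property fails for a rigid rotation \cite{EMP} and for other purely swirling flows \cite{WP}. Preston \cite{P06,P08} traced the failure to ordinary differential equations along particle paths. In \cite{P08} he showed, for smooth flows on closed manifolds, that a conjugate time of a certain planar equation is an epiconjugate time in the $L^2$ sense, and that such times typically fill intervals. Quantifying the failure is Problem 18 in the list of Khesin, Misio{\l}ek and Shnirelman \cite{KMS}. In the positive direction, Lichtenfelz, Misio{\l}ek and Preston \cite{LMP} considered the subgroup $\A$ of diffeomorphisms commuting with the flow of a Killing field $K$. They proved that its exponential map is Fredholm at fields whose swirl $\langle u_0,K\rangle$ vanishes, at fields isovortical to these, and in an unquantified $H^s$ neighborhood of a smooth swirl-free field. To our knowledge this is the strongest positive result so far. Its proof rests on the compactness of a coadjoint operator, which is lost as soon as the swirl is not constant.

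In this paper we remove the smallness assumption and give a necessary and sufficient condition. Let $T_*$ be the first conjugate time of Preston's planar equation, taken over those planes that contain the directions of symmetry. Our main result, Theorem \ref{main}, says that for every axisymmetric $u_0$ of class $H^s$, and as long as the solution exists,
\[
d\exp_e(tu_0)\ \text{is Fredholm on } T_e\A \quad\Longleftrightarrow\quad t<T_* .
\]
Before $T_*$ the index is zero and conjugate points are isolated. From $T_*$ on, every point of the geodesic is epiconjugate. No assumption is made on the zeros or orbits of $K$. The choice $K=0$ gives the same description for the whole group $\D$, and so answers the problem from \cite{KMS}.

When the symmetry is a circle action, $T_*$ is determined by a scalar Sturm--Liouville form (Theorem \ref{scalar}). We also obtain an explicit first-order smallness condition on the swirl, with the best constant (Theorem \ref{small}). On a compact manifold the exponential map of $\A$ is Fredholm everywhere precisely when $K$ is a nonzero parallel field or its flow is dense in a torus of isometries of dimension at least two (Theorem \ref{classification}). In particular the exponential map of $\D$ fails to be Fredholm on \emph{every} compact $3$-manifold.

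The proof replaces compactness by a G{\aa}rding inequality for the index form. It is obtained by freezing coefficients, as in compensated compactness \cite{Ta}, and only covectors transverse to the orbits matter, as in \cite{At}. We borrow from \cite{BMP} the idea of trading normal for tangential derivatives, from \cite{EMP} the approximation of $H^s$ geodesics by smooth ones, and from \cite{FV,LH,P08} the wave packets used beyond $T_*$.

Section \ref{sec:setup} fixes the setting. In Section \ref{sec:local} we study $T_*$ and prove the G{\aa}rding inequality, and in Section \ref{sec:fred} we prove the main theorem. Section \ref{sec:swirl} describes the dependence on the swirl and on the symmetry. Section \ref{sec:ex} contains two examples. The second shows that the unconstrained three-dimensional equation of \cite{P06} does not in general locate the first conjugate point.

\section{Background and setup}\label{sec:setup}

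A bounded operator $L$ between Hilbert spaces is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Equivalently, every weakly null sequence $w_n$ with $Lw_n\to0$ converges to zero in norm. The index is constant along norm-continuous paths of such operators \cite[Ch.~IV]{Ka}. A point of a geodesic is \emph{conjugate} to $e$ if $d\exp_e$ is not invertible there, and \emph{epiconjugate} if it is not surjective.

Let $K$ be a Killing field on $M$ tangent to $\partial M$, possibly zero. On $\R^3$ we take $K=0$ or a rotation field, since no other Killing field commutes with a nonzero $L^2$ field. The closure of the flow of $K$ is a torus $\T$ of isometries. Let $K_1,\dots,K_{\dim\T}$ be a basis of its Lie algebra, viewed as Killing fields. The usual axisymmetric case is $\dim\T=1$.

Write $\|\cdot\|_r$ for the $H^r$ norm and $P$ for the $L^2$ projection onto divergence-free fields tangent to $\partial M$. Let $X^r$ be the space of $\T$-invariant $H^r$ fields in the range of $P$. Composing $P$ with averaging over $\T$ gives a bounded projection $\Pi$ of $H^r$ onto $X^r$ for all $r\ge0$. Hence the smooth fields are dense in $X^r$. (On $\R^3$, a field is called smooth if it lies in every $H^r$.) The group $\A$ of elements of $\D$ commuting with $\T$ is totally geodesic \cite[\S3]{LMP}. Its tangent spaces $T_\eta\A=X^s\circ\eta$ form a Hilbert bundle, namely the image of $T\D|_{\A}$ under averaging.

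Fix $u_0\in X^s$, and let $[0,\Tm)$ be the maximal interval of existence of $\gamma_t$. We use the following facts from \cite{EM}, and from \cite{In} for $\R^3$. If $T<\Tm$, the geodesics with initial velocity $H^s$-close to $u_0$ exist on $[0,T]$, depend smoothly on that velocity, and are smooth on $[0,T]$ whenever it is smooth. After fixing an equivariant embedding $M\subset\R^m$, it follows that
\[
E_t=t\,d\exp_e(tu_0)\colon X^s\to T_{\gamma_t}\A\subset H^s(M,\R^m)
\]
depends continuously on $u_0\in X^s$ in operator norm. Since $H^s\subset C^1$, the tensors
\[
G_t=D\gamma_t^{\top}D\gamma_t,\qquad Bv=\curl u_0\times v
\]
are continuous, and depend continuously on $u_0$ in the uniform norm. Note that $\langle Bv,v'\rangle=du_0^\flat(v,v')$. The next proposition is a known form of the Jacobi equation, cf.\ \cite[\S2]{P08}.

\begin{prop}\label{jacobi}
For $w\in X^0$ the problem
\begin{equation}\label{J}
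P(G_t\dot y+By)=w,\qquad y(0)=0
\end{equation}
has a unique solution $y(t)=\Phi_tw$ in $X^0$, and $E_tw=D\gamma_t\,\Phi_tw$ for $w\in X^s$. If $u_0$ is smooth, then $\Phi_t$ is a $C^1$ curve of bounded operators on each $X^k$, $k=0,1,\dots$, with $\dot\Phi_0=\mathrm{id}$. For all $w,w'\in X^0$,
\begin{equation}\label{sym}
\langle w,\Phi_tw'\rangle_{L^2}-\langle w',\Phi_tw\rangle_{L^2}=\langle B\Phi_tw,\Phi_tw'\rangle_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
The operator $PG_t$ is symmetric and positive definite on $X^0$, with bounded inverse. So \eqref{J} is a linear ODE in $X^0$, whose solution depends continuously on $G$ and $B$. For smooth $u_0$ the inverse $v\mapsto(\gamma_t^{-1})_*P\big((\gamma_t^{-1})^*v^\flat\big)^\sharp$ is bounded on every $X^k$, so the ODE can be solved there too.

Let $u_0$ and $w$ be smooth, and write $E_tw=D\gamma_t\,y(t)$. The corresponding variation of $u$ is $(\gamma_t)_*\dot y$. By Kelvin's theorem $\gamma_t^*u^\flat-u_0^\flat$ is exact. Differentiating this in the direction $w$ shows that $(G_t\dot y)^\flat+\Lie_y\gamma_t^*u^\flat-w^\flat$ is exact, and Cartan's formula gives \eqref{J}. The general case follows by approximation in $L^2$. Finally, with $y'=\Phi w'$, equation \eqref{J} shows that the time derivative of the left side of \eqref{sym} is $\langle By,\dot y'\rangle_{L^2}-\langle By',\dot y\rangle_{L^2}=\frac{d}{dt}\langle By,y'\rangle_{L^2}$.
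\end{proof}

\section{Local conjugate times}\label{sec:local}

Let $\Sigma$ be the set of pairs $(x,\xi)$, where $\xi\in T_xM$ is a unit vector orthogonal to all $K_j(x)$. Let $\pi_\xi$ be the orthogonal projection onto the plane $\xi^\perp$. The local version of \eqref{J}, introduced in \cite{P08}, is
\begin{equation}\label{loc}
\frac{d}{dt}\,\pi_\xi\big(G_t(x)\dot a+B(x)a\big)=0,\qquad a(t)\in\xi^\perp .
\end{equation}
It is the Euler--Lagrange equation of the restriction to $H^1_0(0,T;\xi^\perp)$ of the form
\[
Q^T_x(a)=\int_0^T\langle G_t(x)\dot a+B(x)a,\dot a\rangle\,dt .
\]

\begin{deff}
A number $T\in(0,\Tm)$ is a \emph{local conjugate time} if, for some $(x,\xi)\in\Sigma$, equation \eqref{loc} has a nonzero solution with $a(0)=a(T)=0$. We let $T_*=T_*(u_0)$ be the infimum of these times, and put $T_*=\Tm$ if there are none.
\end{deff}

\begin{lem}\label{threshold}
We have $T_*>0$, and $T_*=\Tm$ if $\dim\T\ge2$. For $0<T<\Tm$:
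\begin{enumerate}
\item[(i)] if $T<T_*$, then $Q_x^T$ is positive definite on $H^1_0(0,T;\xi^\perp)$ for all $(x,\xi)\in\Sigma$;
\item[(ii)] if $T>T_*$, then one of these forms takes a negative value;
\item[(iii)] if $T\ge T_*$, then $T$ is a local conjugate time.
\end{enumerate}
\end{lem}

\begin{proof}
We have $|\int_0^T\langle Ba,\dot a\rangle dt|\le T|B|\int_0^T|\dot a|^2dt$. So all the forms are positive definite for small $T$, and on $\R^3$ also for bounded $T$ and large $|x|$. By compactness, the set of local conjugate times is closed in $(0,\Tm)$ and bounded away from zero. The form is also positive definite for every $T$ when $\xi\perp\curl u_0(x)$, because then $du_0^\flat$ vanishes on $\xi^\perp$.

Suppose $\dim\T\ge2$ and $(x,\xi)\in\Sigma$. Invariance gives $du_0^\flat(K_i,K_j)=0$. If the $K_j(x)$ span a plane, this plane is $\xi^\perp$, and so $\xi\perp\curl u_0(x)$. Otherwise the isotropy algebra of $x$ is nonzero. Being an abelian subalgebra of $\mathfrak{so}(3)$, it is one-dimensional, so some $K_j(x)$ is nonzero. Both $K_j(x)$ and $\curl u_0(x)$ lie on the axis of the isotropy rotations, and again $\xi\perp\curl u_0(x)$. Thus there are no local conjugate times.

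Each form is the sum of a coercive and a compact form. Hence positive definiteness is an open condition on $(T,\xi)$. Along a path of parameters it can be lost only at a semidefinite form with a null vector, that is, with a nonzero solution of \eqref{loc} vanishing at both ends. Increasing $T$ from a small value proves (i).

If $T_*<T$, take a nonzero solution vanishing at $0$ and $T_*$, and extend it by zero to $[0,T]$. The extension $a$ has $Q_x^T(a)=0$ but does not solve \eqref{loc}. So the form is not semidefinite, which is (ii).

For (iii) we may assume $T>T_*$, and then $\dim\T\le1$. Let $(x,\xi)$ be as in (ii). The fiber of $\Sigma$ over $x$ is a circle or a sphere, and it contains a vector $\xi'\perp\curl u_0(x)$. Along a path in the fiber from $\xi'$ to $\xi$, with $T$ fixed, positive definiteness is lost. Therefore $T$ is a local conjugate time.
\end{proof}

Call $x$ \emph{regular} if it is an interior point with trivial isotropy group.

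\begin{lem}\label{dense}
If $\dim\T\le1$, the pairs $(x,\xi)$ with $x$ regular are dense in $\Sigma$.
\end{lem}

\begin{proof}
Regular points are dense in $M$ by the principal orbit theorem. This suffices if $K\equiv0$, and also near points where $K\ne0$. Let $x$ be a zero of $K\not\equiv0$. Then $\nabla K(x)$ is a skew map of rank two, whose kernel is the normal line if $x\in\partial M$. Given $\xi$, we can therefore find $v$, pointing inward if $x\in\partial M$, with $0\ne\nabla_vK\in\xi^\perp$. Along a curve leaving $x$ in the direction $v$, the unit vector $K/|K|$ tends to $\nabla_vK/|\nabla_vK|$. Hence $(x,\xi)$ is a limit of points of $\Sigma$ at which $K\neq 0$.
\end{proof}

\begin{lem}\label{pointwise}
If $T<T_*$, there are $\delta,C>0$ such that
\begin{equation}\label{pw}
3\delta\int_0^T|\dot a|^2dt\le Q_x^T(a)+C\int_0^T\Big(\langle\xi,a\rangle^2+\sum_j\langle\xi,K_j(x)\rangle^2|a|^2\Big)dt
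\end{equation}
for all $x\in M$, all unit $\xi\in T_xM$ and all $a\in H^1_0(0,T;T_xM)$.
\end{lem}

\begin{proof}
Otherwise there are $x_n,\xi_n,a_n$ with $\int|\dot a_n|^2=1$ which violate \eqref{pw} for $3\delta=1/n$ and $C=n$. The $x_n$ stay in a compact set. After passing to a subsequence, $(x_n,\xi_n)\to(x,\xi)$, and $a_n\to a$ uniformly and weakly in $H^1_0$. If $a=0$, then $\liminf Q^T_{x_n}(a_n)>0$ because $G_t$ is uniformly positive, a contradiction. If $a\ne0$, the last integral in \eqref{pw} vanishes in the limit, so $(x,\xi)\in\Sigma$ and $a(t)\in\xi^\perp$. Lower semicontinuity gives $Q_x^T(a)\le0$, contrary to Lemma \ref{threshold}(i).
\end{proof}

For time-dependent vector fields put
\[
I(z)=\int_MQ_x^T\big(z(\cdot,x)\big)\,d\mu,\qquad [z]_k^2=\int_0^T\|\dot z\|_k^2\,dt .
\]
Given $\chi\in C_c^\infty(M)$, let $|f|_-$ be the norm of $\chi f$ in the dual of $H^1(M)$. (For compact $M$ we take $\chi=1$.) This seminorm is compact on $L^2$. If $Z$ is smooth and tangent to $\partial M$, integration by parts gives
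\begin{equation}\label{minus}
|\Lie_Zf|_-\le C\|f\|_0 .
\end{equation}

\begin{prop}\label{garding}
If $T<T_*$, there are $\chi$ and $C$ such that
\begin{equation}\label{G}
\delta[z]_0^2\le I(z)+C\int_0^T\Big(|z|_-^2+\sum_j|\Lie_{K_j}z|_-^2\Big)dt
\end{equation}
for all $z\in H_0^1(0,T;H^1)$ with $Pz=z$, invariant or not. By density, \eqref{G} also holds for $z\in H^1_0(0,T;X^0)$, without the sum over $j$.
\end{prop}

\begin{proof}
Fix $x_0\in M$ and choose coordinates, orthonormal at $x_0$, in which $\mu=dx^1dx^2dx^3$ and $\partial M$ (if $x_0$ lies on it) is $\{x^3=0\}$. Let $\psi$ be a cutoff supported in a small neighborhood $U$ of $x_0$. Extend $z'=\psi z$ by zero to $\R^3$. Apply \eqref{pw} at $x_0$, with the unit vector $\xi/|\xi|$, to the real and imaginary parts of the Fourier transform $\widehat{z'}(\cdot,\xi)$. Using
\[
\frac{|\xi\cdot b|^2}{|\xi|^2}\le\frac{|\xi\cdot b|^2+|b|^2}{1+|\xi|^2}
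\]
and Plancherel's theorem, we get, with Euclidean norms and $C$ independent of $U$,
\[
3\delta[z']_0^2\le\int_{\R^3}Q^T_{x_0}(z')\,dx
+C\int_0^T\Big(\|\diver z'\|_{-1}^2+\sum_j\|K_j^i(x_0)\partial_iz'\|_{-1}^2+\|z'\|_{-1}^2\Big)dt .
\]
Since $z$ and $K_j$ are divergence-free and tangent to the boundary, the extension by zero creates no boundary terms in the identities
\[
\diver z'=d\psi(z),\qquad \partial_i(K_j^iz')=\psi\Lie_{K_j}z+(K_j\psi)z+z'^{\,i}\partial_iK_j .
\]
Moreover
\[
\big\|\partial_i\big((K_j^i-K_j^i(x_0))z'\big)\big\|_{-1}\le\sup_U|K_j-K_j(x_0)|\,\|z'\|_0 .
\]
If $U$ is small, this error and the errors made by unfreezing $G_t$, $B$ and the metric are absorbed on the left. Thus $\delta[\psi z]_0^2$ is bounded by $I(\psi z)$ plus the last term of \eqref{G}, provided $\chi=1$ on $U$.

Now sum over a finite family of cutoffs with $\sum\psi^2=1$, noting that $\sum I(\psi z)=I(z)$. On $\R^3$ one member of the family is supported near infinity. There $Q_x^T(a)\ge\frac12\int|\dot a|^2$ for all $a$, and we may assume $\delta\le\frac12$.
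\end{proof}

\section{Fredholm properties of the exponential map}\label{sec:fred}

We can now state the main result.

\begin{theorem}\label{main}
Let $M$ and $K$ be as in Section \ref{sec:setup}. Let $s>5/2$, $u_0\in T_e\A$ and $0<T<\Tm$, and consider
\[
d\exp_e(Tu_0)\colon T_e\A\to T_{\gamma_T}\A .
\]
\begin{enumerate}
\item[(a)] If $T<T_*$, this operator is Fredholm of index zero, and $\gamma_t$ is conjugate to $e$ for only finitely many $t\in(0,T]$.
\item[(b)] If $T\ge T_*$, it is not upper semi-Fredholm, and its range has infinite codimension. In particular $\gamma_T$ is epiconjugate to $e$.
\end{enumerate}
\end{theorem}

\subsection{Before the threshold}

Fix $T<T_*$. Given $w$, let $y(t)=\Phi_tw$ and put
\[
v=y-\tfrac tT\,y(T),\qquad f=-\tfrac1T(G_t+tB)\,y(T).
\]
Then $v(0)=v(T)=0$ and
\begin{equation}\label{v}
G_t\dot v+Bv=f+w+\nabla q
\end{equation}
for some $q$. Since $w$ does not depend on $t$, it drops out when \eqref{v} is tested against the time derivative of a field vanishing at $0$ and $T$.

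\begin{lem}\label{L2}
The operator $\Phi_T$ is upper semi-Fredholm on $X^0$.
\end{lem}

\begin{proof}
Testing \eqref{v} against $\dot v$ gives $I(v)=\int_0^T\langle f,\dot v\rangle_{L^2}dt$. By \eqref{J} and \eqref{G},
\[
\|w\|_0^2\le C[y]_0^2\le C\|\Phi_Tw\|_0^2+C\int_0^T|\Phi_tw|_-^2\,dt .
\]
Along a weakly null sequence the last integral tends to zero, by dominated convergence.
\end{proof}

The coefficients of \eqref{J} are only of class $H^{s-1}$, so we estimate higher norms along nearby smooth geodesics, whose associated objects carry a tilde. Let $\mathcal N$ be a small neighborhood of $u_0$ in $X^s$. For $\tilde u_0\in\mathcal N$, the inequalities \eqref{pw} and \eqref{G} hold with $\delta/2$ in place of $\delta$ and the same $C$ and $\chi$. In particular $T<T_*(\tilde u_0)$, by Lemma \ref{threshold}(iii). In the rest of this subsection \emph{constants denoted by $C$ are independent of $\tilde u_0\in\mathcal N$, while those denoted by $C'$ may depend on it.}

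\begin{lem}\label{Hk}
For smooth $\tilde u_0\in\mathcal N$ and each integer $k\ge1$,
\[
\|w\|_k\le C\|\tilde\Phi_Tw\|_k+C'\|w\|_0,\qquad w\in X^k .
\]
\end{lem}

\begin{proof}
We drop the tildes and may assume that $w$ is smooth. Let $\Err$ stand for any quantity of the form $C\|y(T)\|_k+C'\|w\|_{k-1}$. By Leibniz' rule and Proposition \ref{jacobi},
\[
\sup_t\|f\|_k\le\Err,\qquad C'[v]_{k-1}\le\Err .
\]
We claim that $[v]_k\le\Err$.

\emph{Tangential derivatives.} Let $Z_1,\dots,Z_k$ be fixed smooth divergence-free fields tangent to $\partial M$ (constant fields if $M=\R^3$). Put $D=\Lie_{Z_1}\cdots\Lie_{Z_k}$ and $z=Dv$. Then $Pz=z$. Regard \eqref{v} as an equation between $1$-forms and apply $D$. This gives
\[
(G_t\dot z+Bz)^\flat=Dw^\flat+d(Dq)+r,\qquad \|r\|_{L^2((0,T)\times M)}\le\Err .
\]
Testing against $\dot z$ yields $I(z)\le\Err[z]_0$. Since $\Lie_{K_j}v=0$, we have
\[
\Lie_{K_j}z=\sum_i\Lie_{Z_1}\cdots\Lie_{[K_j,Z_i]}\cdots\Lie_{Z_k}v ,
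\]
and all the fields here are tangent to $\partial M$. So \eqref{minus} gives $|z|_-+|\Lie_{K_j}z|_-\le C\|v\|_{k-1}$, and \eqref{G} implies
\begin{equation}\label{tang}
[Dv]_0\le\Err .
\end{equation}
This proves the claim on $\R^3$.

For compact $M$, cover it by finitely many small sets $U$, each relatively compact in a chart with $\mu=dx^1dx^2dx^3$ and with boundary, if any, $\{x^3=0\}$. If $\psi$ is a cutoff in the chart equal to $1$ near $\overline U$, the field $\partial_2(\psi x^2)\partial_1-\partial_1(\psi x^2)\partial_2$ is divergence-free, tangent to $\partial M$, and equal to $\partial_1$ on $U$. The same construction works for $\partial_2$, and in interior charts for $\partial_3$. Hence \eqref{tang} gives
\begin{equation}\label{beta}
\|\partial^\beta\dot v\|_{L^2((0,T)\times U)}\le\Err,\qquad|\beta|=k,
\end{equation}
for all $\beta$ in interior charts, and for $\beta_3=0$ in boundary charts.

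\emph{Normal derivatives.} On the boundary $\nabla x^3$ is orthogonal to all the $K_j$. So, if the boundary sets $U$ were chosen small enough, \eqref{pw} gives
\begin{equation}\label{normal}
Q_x^T(a)\ge\delta\int_0^T|\dot a|^2dt\qquad\text{for }x\in U,\ a\in H^1_0(0,T;\ker dx^3).
\end{equation}
We prove \eqref{beta} by induction on $\beta_3$. Write $\partial^\beta=\partial^{\beta'}\partial_3$. Since $\diver v=0$, we have
\[
\partial^\beta v^3=-\partial^{\beta'}(\partial_1v^1+\partial_2v^2),
\]
so this component obeys \eqref{beta} by the inductive hypothesis. By \eqref{v}, the $1$-form $\vartheta=(G_t\dot v+Bv-f-w)^\flat$ is closed. Thus $\partial^\beta\vartheta_i=\partial^{\beta'}\partial_i\vartheta_3$ for $i=1,2$, and the right side has one normal derivative fewer. With $a=\partial^\beta v^1\,\partial_1+\partial^\beta v^2\,\partial_2$ we conclude that
\[
\langle G_t\dot a+Ba,\partial_i\rangle=c_i(x)+r_i(t,x),\qquad \|r_i\|_{L^2((0,T)\times U)}\le\Err,\quad i=1,2 .
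\]
Here $c_i$ collects the terms containing $w$ and is independent of $t$. Multiply by $\dot a^i$, sum over $i$ and integrate over $(0,T)\times U$. The $c_i$ drop out, and \eqref{normal} gives $\|\dot a\|_{L^2((0,T)\times U)}\le\Err$. This completes the induction and proves the claim.

It follows that $[y]_k\le\Err$, and then $\|w\|_k\le\Err$ by \eqref{J}. Finally, absorb $C'\|w\|_{k-1}$ using $\|w\|_{k-1}\le\epsilon\|w\|_k+C_\epsilon\|w\|_0$.
\end{proof}

The next lemma passes to fractional orders without losing the uniformity of the leading constant.

\begin{lem}\label{interp}
Let $1\le s\le k$, and let $R$ be a linear map between sections of two fixed vector bundles over $M$. Suppose $\|Rg\|_j\le C\|g\|_j+C'\|g\|_0$ for $j=1$ and $j=k$. Then $\|Rg\|_s\le c\,C\|g\|_s+C''\|g\|_0$ for some $C''$, where $c$ does not depend on $R$.
\end{lem}

\begin{proof}
By extension and mollification we obtain operators $J_\epsilon\colon L^2\to H^k$ such that $1-J_\epsilon$ is bounded on $H^1$ and $H^k$ uniformly in $\epsilon$, and $\|(1-J_\epsilon)g\|_0\le c\epsilon\|g\|_1$. Choose $\epsilon$ with $C'\epsilon\le C$. Then $R(1-J_\epsilon)$ has norm at most $cC$ on $H^1$ and on $H^k$, hence on $H^s$ by interpolation. The remainder $RJ_\epsilon$ is bounded from $L^2$ to $H^k$.
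\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
Fix an integer $k\ge s$ and a smooth $\tilde u_0\in\mathcal N$. Apply Lemmas \ref{L2} and \ref{Hk} with $\tilde u_0$ and any $t\in(0,T]$ in place of $u_0$ and $T$. They show that $\tilde\Phi_t$ is upper semi-Fredholm on $X^j$ for $0\le j\le k$. Since $\tilde\Phi_t/t$ is a norm-continuous path starting at the identity, $\tilde\Phi_T$ is Fredholm of index zero on each $X^j$.

Let $\mathcal F\colon X^0\to X^k$ be the $L^2$ projection onto the kernel of $\tilde\Phi_T|_{X^k}$, followed by an isomorphism onto a complement of $\tilde\Phi_TX^k$ in $X^k$. Then $\tilde\Phi_T+\mathcal F$ is invertible on $X^k$. On $X^j$, $j\le k$, it has index zero and dense range, so it is invertible there too.

Let $S(x)$ be the orthogonal projection of $\R^m$ onto $T_{\tilde\gamma_T(x)}M$, followed by $D\tilde\gamma_T(x)^{-1}$. This bundle map is smooth, $\sup|S|\le C$, and $S\tilde E_T=\tilde\Phi_T$. By Lemma \ref{Hk} and Leibniz' rule, the operator
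\[
R=(\tilde\Phi_T+\mathcal F)^{-1}\,\Pi S
\]
satisfies the hypothesis of Lemma \ref{interp}, with $C$ independent of $\tilde u_0$. Since $w=R\tilde E_Tw+(\tilde\Phi_T+\mathcal F)^{-1}\mathcal Fw$, we obtain
\[
\|w\|_s\le C\|\tilde E_Tw\|_s+C'\|w\|_0,\qquad w\in X^s .
\]
Now choose $\tilde u_0$ so close to $u_0$ that $C\|E_T-\tilde E_T\|\le\frac12$. Then
\begin{equation}\label{Hs}
\|w\|_s\le2C\|E_Tw\|_s+2C'\|w\|_0 .
\end{equation}
Suppose $w_n\rightharpoonup0$ in $X^s$ and $E_Tw_n\to0$ in $H^s$. Then $\Phi_Tw_n\to0$ in $L^2$, so $\|w_n\|_0\to0$ by Lemma \ref{L2}, and $\|w_n\|_s\to0$ by \eqref{Hs}. Thus $d\exp_e(Tu_0)$ is upper semi-Fredholm. The same holds for $d\exp_e(tu_0)$, $0<t\le T$. Since $d\exp_e(0)=\mathrm{id}$, the index is zero.

Consequently, at each conjugate time $t_i\le T$ there is $w_i\ne0$ with $\Phi_{t_i}w_i=0$. Let $y_i=\Phi_tw_i$ for $t\le t_i$, and $y_i=0$ afterwards. For distinct $t_i$ these fields are linearly independent, by uniqueness for \eqref{J}. For $t_i\le t_j$ the polarized form is
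\[
I(y_j,y_i)=\int_0^{t_i}\langle w_j,\dot y_i\rangle_{L^2}\,dt=0 ,
\]
so $I$ vanishes on their span. The last term of \eqref{G} is compact on $H_0^1(0,T;X^0)$, and therefore this span is finite-dimensional.
\end{proof}

\subsection{From the threshold on}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
By Lemma \ref{threshold}, $\dim\T\le1$ and $T$ is a local conjugate time. Let $Y(x,\xi)$ be the map $\dot a(0)\mapsto a(T)$ for solutions of \eqref{loc} with $a(0)=0$. It is continuous in $x$, $\xi$ and $u_0$, and it has a kernel at some point of $\Sigma$.

Fix $\epsilon\in(0,1)$. By Lemma \ref{dense} there are $(x_0,\xi_0)\in\Sigma$, with $x_0$ regular, and a unit vector in $\xi_0^\perp$ whose image under $Y$ has length less than $\epsilon$. If $\dim\T=1$, a neighborhood of the orbit of $x_0$ is equivariantly diffeomorphic to $S^1\times D^2$. So in either case we can find a smooth invariant function $\varphi$ and a smooth invariant field $a_0\not\equiv0$, compactly supported in the interior of $M$, such that on the support of $a_0$
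\[
\tfrac12\le|\nabla\varphi|\le2,\qquad a_0\perp\nabla\varphi,\qquad\big|Y\big(x,\tfrac{\nabla\varphi}{|\nabla\varphi|}\big)a_0\big|\le\epsilon|a_0| .
\]
Choose a smooth $\tilde u_0$ so close to $u_0$ that $\|E_T-\tilde E_T\|\le\epsilon$ and $|\tilde Ya_0|\le2\epsilon|a_0|$. Solving \eqref{loc} for $\tilde u_0$ at each point gives a smooth invariant field $a(t,x)\perp\nabla\varphi$ with
\[
\tilde G_t\dot a+\tilde Ba=a_0+\lambda\nabla\varphi,\qquad a(0)=0,\qquad|a(T)|\le2\epsilon|a_0| ,
\]
where $\lambda(t,x)$ is a smooth function.

We work with complex fields and let $N\to\infty$. If $b\perp\nabla\varphi$ is smooth and supported in the support of $a_0$, then in $H^j$
\begin{align*}
be^{iN\varphi}&=\curl\Big(\frac{e^{iN\varphi}}{iN}\,\frac{b\times\nabla\varphi}{|\nabla\varphi|^2}\Big)+O(N^{j-1}),\\
\lambda e^{iN\varphi}\nabla\varphi&=\nabla\Big(\frac{\lambda e^{iN\varphi}}{iN}\Big)+O(N^{j-1}).
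\end{align*}
Put $w_N=P(a_0e^{iN\varphi})$. It follows that $P(ae^{iN\varphi})$ solves \eqref{J}, for $\tilde u_0$ and $w_N$, up to an error $O(N^{j-1})$ in $H^j$. By Gronwall's inequality,
\[
w_N=a_0e^{iN\varphi}+O(N^{j-1}),\qquad
\tilde E_Tw_N=D\tilde\gamma_T\,a(T)e^{iN\varphi}+O(N^{j-1})\qquad\text{in }H^j .
\]
Take an integer $k\ge s$, and use the inequalities $\|g\|_s\le C\|g\|_0^{1-s/k}\|g\|_k^{s/k}$ and $\|g\|_1\le C\|g\|_0^{1-1/s}\|g\|_s^{1/s}$. For large $N$ they give
\[
\|\tilde E_Tw_N\|_s\le C\epsilon N^s\|a_0\|_0,\qquad\|w_N\|_s\ge C^{-1}N^s\|a_0\|_0,\qquad\|w_N\|_0\le\|a_0\|_0 ,
\]
with $C$ independent of $\epsilon$. Normalizing the real or imaginary part of $w_N$, we find $w\in X^s$ with $\|w\|_s=1$, $\|w\|_0\le\epsilon$ and $\|E_Tw\|_s\le C\epsilon$. As $\epsilon\to0$ these fields tend weakly to zero. Hence $E_T$ is not upper semi-Fredholm.

Suppose that the range of $E_T$ had finite codimension in $T_{\gamma_T}\A$. It would then be closed. By \eqref{sym}, each $w\in\ker E_T$ defines a functional $J\mapsto\langle w,D\gamma_T^{-1}J\rangle_{L^2}$ which annihilates the range. This functional is nonzero for $w\neq0$, because the fields $D\gamma_T^{-1}J$ form the dense subspace $(\gamma_T^{-1})_*X^s$ of $X^0$. So the kernel would be finite-dimensional and $E_T$ upper semi-Fredholm, a contradiction.
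\end{proof}

\section{The role of swirl}\label{sec:swirl}

Let $\sigma=\langle u,K\rangle$ be the swirl and $\sigma_0$ its initial value. It is transported by the flow \cite[\S3.1]{LMP}, and Cartan's formula gives
\begin{equation}\label{cartan}
\iota_Kdu_0^\flat=-d\sigma_0 .
\end{equation}

\subsection{A scalar criterion}

Put $\rho=|K|^2$ and, where $K\ne0$, $\kappa=K^\flat/\rho$. Given a point $x$ with $K(x)\ne0$ and a unit vector $n\perp K(x)$, let $n_t=D\gamma_t(x)n$ and
\[
h(t)=|n_t|^2-\rho\,\kappa(n_t)^2,\qquad b=d\sigma_0(n),\qquad
c(t)=\sigma_0(x)\frac{d\rho(n_t)}{\rho^2}-d\kappa(u,n_t).
\]
Here $\rho$, $\kappa$ and $u$ are evaluated at $\gamma_t(x)$. Thus $h$ is the squared length of the part of $n_t$ orthogonal to $K$.

\begin{theorem}\label{scalar}
Let $\dim\T=1$ and $0<T<\Tm$. Then $T\le T_*$ if and only if
\begin{equation}\label{q}
\int_0^T\big(h\dot\zeta^2-bc\,\zeta^2\big)dt+\Big(\int_0^T\frac{dt}{\rho}\Big)^{-1}\Big(\int_0^Tc\,\zeta\,dt\Big)^2\ge0
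\end{equation}
for all $x$ and $n$ as above and all $\zeta\in H^1_0(0,T)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{threshold} and \ref{dense} and continuity, $T\le T_*$ if and only if $Q_x^T\ge0$ on every plane spanned by such $K(x)$ and $n$. Write $a=\vartheta K+\zeta n$ and $\ell(t)=\kappa(n_t)$. Since $D\gamma_t$ preserves $K$, formula \eqref{cartan} gives
\[
Q_x^T(a)=\int_0^T\Big(\rho(\dot\vartheta+\ell\dot\zeta)^2+h\dot\zeta^2+2b\zeta\dot\vartheta\Big)dt .
\]
As $\kappa(u)=\sigma/\rho$ and $d\sigma(n_t)=b$, we have
\[
\dot\ell=(\Lie_u\kappa)(n_t)=d(\sigma/\rho)(n_t)+d\kappa(u,n_t)=b/\rho-c .
\]
Set $p=\dot\vartheta+\ell\dot\zeta+b\zeta/\rho$. Completing the square and integrating by parts, we get
\[
Q_x^T(a)=\int_0^T\big(\rho p^2+h\dot\zeta^2-bc\,\zeta^2\big)dt .
\]
For fixed $\zeta$, the function $p\in L^2$ is subject only to $\int\dot\vartheta=0$, that is, to $\int p=\int c\zeta$. Minimizing over $p$ gives the left side of \eqref{q}.
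\end{proof}

\subsection{Small swirl}

\begin{theorem}\label{small}
Let $K\not\equiv0$, $u_0\in T_e\A$ and $T<\Tm$. If
\begin{equation}\label{smallness}
\frac{|\nabla\sigma_0(x)|}{|K(x)|}\int_0^T|D\gamma_t(x)^{-1}|^2\,dt\le2\pi\qquad\text{whenever }K(x)\ne0,
\end{equation}
then $d\exp_e(tu_0)$ is Fredholm of index zero for $0\le t<T$. The constant $2\pi$ cannot be increased.
\end{theorem}

\begin{proof}
We may assume $\dim\T=1$. Let $a\in H^1_0(0,T;\xi^\perp)$, where $(x,\xi)\in\Sigma$ and $K(x)\ne0$. This is a closed plane curve, of length $L$ say. By \eqref{cartan}, $du_0^\flat$ restricts on $\xi^\perp$ to the area form times a number of modulus at most $|\nabla\sigma_0|/|K|$. The isoperimetric and Cauchy--Schwarz inequalities give
\[
\Big|\int_0^T\langle Ba,\dot a\rangle dt\Big|\le\frac{|\nabla\sigma_0|}{|K|}\frac{L^2}{2\pi},\qquad
L^2\le\int_0^T|D\gamma_t^{-1}|^2dt\int_0^T\langle G_t\dot a,\dot a\rangle dt .
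\]
So $Q_x^T(a)\ge0$. Hence $T\le T_*$ by Lemmas \ref{threshold} and \ref{dense}, and Theorem \ref{main} applies.

For sharpness take $u_0=K=\partial_\theta$ on the flat solid torus $D^2\times S^1$. Then $G_t=\mathrm{id}$ and the left side of \eqref{smallness} is $2T$. For $\xi=\partial_z$ the nonconstant solutions of \eqref{loc} are circles of period $\pi$, so $T_*=\pi$.
\end{proof}

\begin{remark}
By \eqref{cartan}, $|\nabla\sigma_0|/|K|$ is the length of the part of $\curl u_0$ orthogonal to $K$. It vanishes for fields isovortical to swirl-free ones, and it is small for fields $C^1$-close to swirl-free ones. So Theorem \ref{small} contains the Fredholm theorems of \cite[\S5]{LMP}.
\end{remark}

\subsection{Symmetries with an everywhere Fredholm exponential map}

The second part of the next theorem shows that the derivative of the swirl in \eqref{smallness} cannot be replaced by a H\"older norm.

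\begin{theorem}\label{classification}
Let $M$ be compact. The exponential map of $\A$ is Fredholm on its whole domain if and only if $\dim\T\ge2$ or $K$ is a nonzero parallel field.

Moreover, let $\dim\T=1$, let $K$ not be parallel, and let $0<\alpha<1$. Then there are smooth steady solutions $u_N\in T_e\A$ of \eqref{euler} whose swirls tend to zero in $C^\alpha$, whose parts orthogonal to $K$ are bounded in $C^1$, and for which $T_*(u_N)\to0$.
\end{theorem}

\begin{proof}
If $\dim\T\ge2$, then $T_*=\Tm$ by Lemma \ref{threshold}. If $\dim\T=1$ and $K$ is parallel, then $c=0$, and $T_*=\Tm$ by Theorem \ref{scalar}. There remain three cases. In the first two we fix $\alpha'\in(\alpha,1)$ and use the following test:
\begin{equation}\label{test}
\min_{[0,T]}bc>\frac{4\pi^2}{T^2}\max_{[0,T]}h\quad\text{for some }x,n\qquad\Longrightarrow\qquad T_*<T .
\end{equation}
Indeed, some nonzero combination $\zeta$ of $\sin(\pi t/T)$ and $\sin(2\pi t/T)$ has $\int c\zeta=0$, and it violates \eqref{q}.

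\emph{Case 1: $\dim\T=1$ and $\rho$ is not constant.} Pick an interior point $x_0$ with $d\rho(x_0)\ne0$, and a function $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $\rho(x_0)$. Put
\[
F(\tau)=\chi(\tau)\Big(\frac1{\log N}+N^{-\alpha'}\sin N\tau\Big),\qquad u_N=\frac{F(\rho)}{\rho}K .
\]
This field is steady because $\nabla_KK=-\frac12\nabla\rho$. Its swirl $F(\rho)$ tends to zero in $C^\alpha$. Its flow slides each orbit along itself, so $h=1$ and $d\rho(n_t)=d\rho(n)$. Also $\iota_Kd\kappa=0$. Take $x\to x_0$ with $N\rho(x)\in2\pi\mathbb Z$, and $n=\nabla\rho/|\nabla\rho|$. Then
\[
bc=\frac{FF'|\nabla\rho|^2}{\rho^2}=\frac{N^{1-\alpha'}}{\log N}\,\frac{|\nabla\rho|^2}{\rho^2}\to\infty ,
\]
and \eqref{test} gives $T_*\to0$.

\emph{Case 2: $\dim\T=1$, $\rho$ is constant and $K$ is not parallel.} Normalize $\rho=1$. Then $\curl K=\phi K$ and $d\kappa=\phi\,\iota_K\mu$, with $\phi\not\equiv0$ invariant. Let $F(\tau)=N^{-\alpha'}\sin N\tau$. Minimize
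\[
\int_M\Big(\tfrac12|\nabla f|^2+N^{-1-\alpha'}\phi\cos Nf\Big)d\mu
\]
over invariant $f\in H^1$ with $\|f\|_0=1$ which vanish on $\partial M$, or have mean zero if $M$ is closed. A minimizer $f=f_N$ exists by the direct method. Averaging test functions over $\T$ shows that
\begin{equation}\label{GS}
\Delta f+\phi F(f)=-\lambda_Nf-\nu_N ,
\end{equation}
with constants $\lambda_N$ bounded and $\nu_N\to0$ (and $\nu_N=0$ if $\partial M\ne\emptyset$). The $f_N$ are bounded in $H^1$, and $F$ is bounded in $C^{\alpha'}$. By elliptic regularity the $f_N$ are smooth and bounded in $C^{2,\alpha'}$. A subsequence converges in $C^2$ to a nonconstant eigenfunction of $\Delta$. By unique continuation, the gradient of the limit is nonzero at some interior point $x_0$ with $\phi(x_0)\ne0$.

Put $v=K\times\nabla f$ and $u_N=v+F(f)K$. This field lies in $X^s$, the part $v$ is bounded in $C^1$, and the swirl $F(f)$ is $O(N^{\alpha-\alpha'})$ in $C^\alpha$. We compute
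\[
\curl u_N=(\Delta f+\phi F)K-F'v,\qquad u_N\times\curl u_N=(\Delta f+\phi F+FF')\nabla f .
\]
The last field is a gradient by \eqref{GS}, so $u_N$ is steady. Its flow preserves $f$ and differs from the flow of $v$ only by a shift along the orbits of $K$. Hence $h$ is bounded for $t\le1$, uniformly in $N$. Take $x\to x_0$ with $\cos Nf(x)=\operatorname{sgn}\phi(x_0)$, and $n=\nabla f/|\nabla f|$. Since $K\times u_N=-\nabla f$, we have $c=\phi\,df(n_t)=\phi\,df(n)$, and therefore
\[
bc=F'(f(x))\,\phi(\gamma_t(x))\,|\nabla f(x)|^2 .
\]
The velocities are uniformly bounded, so this is at least a positive multiple of $N^{1-\alpha'}$ on a time interval independent of $N$. Again \eqref{test} gives $T_*\to0$.

\emph{Case 3: $K=0$.} We plant a thin vortex tube in $M$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and in cylindrical coordinates on $\R^3$ put
\[
V=\chi(z/L)\chi(r^2)\,\partial_\theta,\qquad p=-\tfrac12\chi(z/L)^2\int_{r^2}^\infty\chi(\tau)^2d\tau .
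\]
Then $\diver V=0$, and $\nabla_VV+\nabla p=(\partial_zp)\partial_z$ has $H^3$ norm $O(L^{-1/2})$. Choose an interior chart of $M$, orthonormal at the origin, with $\mu=dx^1dx^2dx^3$. Multiply the metric by $\epsilon^{-2}$, which does not change $\exp_e$, and multiply the coordinates by $\epsilon^{-1}$. The metric then converges locally smoothly to the Euclidean one as $\epsilon\to0$. For $L$ large and then $\epsilon$ small, $V$ is a divergence-free field on $M$, uniformly bounded in $C^4$, whose residual $g=\nabla_VV+\nabla p$ is as small as we like in $H^3$.

Let $u$ solve \eqref{euler} with $u_0=V$. The difference $v=u-V$ satisfies
\[
\partial_tv+\nabla_uv+\nabla_vV+\nabla q=-g,\qquad v(0)=0 .
\]
The standard $H^3$ energy estimate (see \cite{Te}) gives
\[
\frac d{dt}\|v\|_3\le C\big(\|v\|_3+\|v\|_3^2+\|g\|_3\big).
\]
Here $C$ is independent of $L$ and $\epsilon$. Indeed, the estimate uses only the $L^2$ bound $\|1-P\|\le1$, together with Sobolev inequalities and elliptic estimates for $q$ on balls and half-balls of a fixed radius, and the rescaled manifolds have uniformly bounded geometry. Thus $u$ exists on $[0,4]$ and is as close as we like to $V$ in $C^1$. Consequently $G_t$ and $B$ at the origin are as close as we like to those of the rigid rotation $\partial_\theta$. For that rotation $Q^4$ takes a negative value on the horizontal plane, since $4>\pi$. Hence $T_*<4<\Tm$, and Theorem \ref{main}(b) applies.
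\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Columnar vortices}

Let $M=D^2\times S^1$ be the flat solid torus and $K=\partial_\theta$. Every smooth field $u_0=\Omega(r)\partial_\theta+W(r)\partial_z$ is a steady solution of \eqref{euler}. Its Rayleigh discriminant is $\mathcal R=r^{-3}(r^4\Omega^2)'$, and its Richardson number is $\mathcal R/W'^2$.

\begin{theorem}\label{richardson}
The operator $d\exp_e(tu_0)$ is Fredholm on $T_e\A$ for all $t>0$ if and only if $\mathcal R(r)\le\frac14W'(r)^2$ for all $r>0$.
\end{theorem}

\begin{proof}
Here $\kappa=d\theta$ is closed. For $n=\cos\psi\,\partial_r+\sin\psi\,\partial_z$ we find that $c$ is constant in time and
\[
bc=\mathcal R\cos^2\psi,\qquad h=\cos^2\psi+\tau(t)^2,\qquad\text{where }\tau(t)=\sin\psi+tW'\cos\psi .
\]
The identity $\dot\tau\int\zeta^2=-2\int\tau\zeta\dot\zeta$ gives Hardy's inequality
\[
\tfrac14W'^2\cos^2\psi\int_0^T\zeta^2dt\le\int_0^T\tau^2\dot\zeta^2dt .
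\]
So \eqref{q} holds for every $T$ if $\mathcal R\le\frac14W'^2$ everywhere.

Conversely, let $\mathcal R>\frac14W'^2$ at some radius, and take $\psi=0$. Since the constant in Hardy's inequality is sharp, there is $\zeta\in C_c^\infty(0,\infty)$ with $W'^2\int t^2\dot\zeta^2<\mathcal R\int\zeta^2$. For large $L$, the dilate $\zeta(t/L)$ makes the first integral in \eqref{q} negative. Take two such dilates with disjoint supports. A nonzero combination of them with mean zero violates \eqref{q} for large $T$, so $T_*<\infty$.
\end{proof}

The threshold $1/4$ is the one in the stability criterion of Howard and Gupta \cite{HG}, whose hypothesis is the reverse inequality. For $W=0$ the theorem shows that the Fredholm property is eventually lost for every $\Omega\not\equiv0$. Washabaugh and Preston \cite{WP} obtained this when $\mathcal R>0$ throughout. On the other hand, $\Omega=\lambda r^2$ and $W=3\lambda r^2$ give flows with arbitrarily large swirl that are Fredholm for all time.

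\subsection{The restriction to planes is necessary}

The main theorem of \cite{P06}, as restated in \cite[\S2]{P08}, places the first $L^2$ conjugate point in $\D$ at the first conjugate time of \eqref{loc} with the projection and the constraint $a\in\xi^\perp$ omitted. That time is always a lower bound for $T_*$. The following example shows that it need not be a conjugate time at all, so the statement does not hold in that generality. None of the proofs above uses it.

Let $M=(\R/2\pi\mathbb Z)^3$ with the metric $dr^2+(2+\sin r)^2d\theta^2+dz^2$, and let $K=0$. The field $u_0=\partial_\theta+\sin r\,\partial_z$ is steady. In the orthonormal frame along the coordinate directions,
\begin{gather*}
D\gamma_t\,a=(a_1,\,a_2,\,a_3+ta_1\cos r),\\
du_0^\flat(a,\dot a)=2\cos r\,(a_1\dot a_2-a_2\dot a_1)+\cos r\,(a_1\dot a_3-a_3\dot a_1).
\end{gather*}
Integrating by parts, we get for all $a\in H^1_0(0,T;T_xM)$
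\[
Q_x^T(a)=\int_0^T\Big(\dot a_1^2+\dot a_2^2+2\cos r\,(a_1\dot a_2-a_2\dot a_1)+\big(\partial_t(a_3+ta_1\cos r)\big)^2\Big)dt .
\]
By Wirtinger's inequality this form is positive definite for $T<\pi$ and nonnegative for $T=\pi$. At $T=\pi$ it has null vectors exactly where $|\cos r|=1$. For these, $(a_1,a_2)$ traverses a circle at constant speed and $a_3=-ta_1\cos r$. Thus the unconstrained equation has its first conjugate time at $\pi$.

However, the functions $a_1$, $a_2$ and $ta_1$ are linearly independent, so no null vector lies in a plane. Hence $\pi$ is not a local conjugate time, and $T_*>\pi$ by Lemma \ref{threshold}(iii). By Section \ref{sec:fred}, $\Phi_\pi$ is Fredholm of index zero on $X^0$ and on $X^s$. It is also injective. Indeed, a solution $y$ of \eqref{J} with $y(\pi)=0$ has $I(y)=0$, so it vanishes almost everywhere off the null set $\{|\cos r|=1\}$. Therefore $\gamma_\pi$ is not conjugate to $e$, either in $H^s$ or in $L^2$.

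\begin{thebibliography}{99}

\bibitem{Ar} V. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{At} M. Atiyah, \emph{Elliptic Operators and Compact Groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{BMP} J. Benn, G. Misio{\l}ek and S. Preston, \emph{The exponential map of the group of area-preserving diffeomorphisms of a surface with boundary}, Arch. Ration. Mech. Anal. \textbf{229} (2018); arXiv:1611.09993.

\bibitem{EM} D. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{EMP} D. Ebin, G. Misio{\l}ek and S. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), 850--868.

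\bibitem{FV} S. Friedlander and M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. \textbf{66} (1991), 2204--2206.

\bibitem{HG} L. Howard and A. Gupta, \emph{On the hydrodynamic and hydromagnetic stability of swirling flows}, J. Fluid Mech. \textbf{14} (1962), 463--476.

\bibitem{In} H. Inci, \emph{On a Lagrangian formulation of the incompressible Euler equation}, arXiv:1301.5994.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KMS} B. Khesin, G. Misio{\l}ek and A. Shnirelman, \emph{Geometric hydrodynamics in open problems}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2205.01143.

\bibitem{LMP} L. Lichtenfelz, G. Misio{\l}ek and S. Preston, \emph{Axisymmetric diffeomorphisms and ideal fluids on Riemannian 3-manifolds}, Int. Math. Res. Not. (2022); arXiv:1911.10302.

\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A \textbf{3} (1991), 2644--2651.

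\bibitem{Mi} G. Misio{\l}ek, \emph{Stability of flows of ideal fluids and the geometry of the group of diffeomorphisms}, Indiana Univ. Math. J. \textbf{42} (1993), 215--235.

\bibitem{P06} S. Preston, \emph{On the volumorphism group, the first conjugate point is always the hardest}, Comm. Math. Phys. \textbf{267} (2006), 493--513.

\bibitem{P08} S. Preston, \emph{The WKB method for conjugate points in the volumorphism group}, Indiana Univ. Math. J. \textbf{57} (2008); arXiv:0710.3870.

\bibitem{Ta} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{Te} R. Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. \textbf{20} (1975), 32--43.

\bibitem{WP} P. Washabaugh and S. Preston, \emph{The geometry of axisymmetric ideal fluid flows with swirl}, Arnold Math. J. \textbf{3} (2017); arXiv:1409.2196.

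\end{thebibliography}

\end{document}
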